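\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\de}{\partial}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\GG}{\mathcal{G}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\re}{Re}
\newcommand*{\scal}[1]{\left\langle #1 \right\rangle}
\newcommand*{\norm}[1]{\left\Vert #1\right\Vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Positivity of the Paneitz operator]{Positivity of the Paneitz operator on four-manifolds with positive scalar curvature}
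\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The variational theory of $Q$ and $T$ curvatures in dimension four usually assumes that the Paneitz operator is non-negative and vanishes only on constants. We decide whether this follows from positive scalar curvature, on manifolds that are closed or have totally geodesic boundary. For locally conformally flat metrics it does, whatever the total $Q$ curvature, because of the sharp inequality $\scal{P^{4,3}_gu,u}\geq\frac13\int S_g|\nabla u|^2$, which we prove whenever $S_g\geq0$. For general metrics it does not: every metric of positive Yamabe constant is a uniform limit of metrics with arbitrarily many negative Paneitz eigenvalues, and of metrics with non-constant Paneitz kernel, with an arbitrarily small loss in the Yamabe constant. As an application, we obtain sharp Moser-Trudinger inequalities, and existence and uniqueness results for prescribed $Q$ and $T$ curvatures, on locally conformally flat manifolds of positive scalar curvature.
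\end{abstract}

\maketitle

\section{Introduction}

On a closed surface $(M,g)$, the Gaussian curvature $K$ of the metric $e^{2u}g$ is given by the Liouville equation $-\Delta_gu+K_g=Ke^{2u}$. The variational study of this equation, and of its version with boundary, starts from the trivial fact that the Dirichlet energy is positive on non-constant functions. The corresponding fact in dimension four can fail, and this paper is concerned with its validity.

Throughout, $(M,g)$ is a smooth, compact, connected Riemannian four-manifold whose boundary is empty or totally geodesic, and $S_g$ is its scalar curvature. The Paneitz operator and Branson's $Q$ curvature are
\begin{align*}
P^4_gu&=\Delta_g^2u-\dv_g\left[\left(\tfrac23S_g\,g-2\Ric_g\right)(\nabla u,\cdot)\right],\\
Q_g&=-\tfrac1{12}\left(\Delta_gS_g-S_g^2+3|\Ric_g|^2\right).
\end{align*}
The boundary curvature of Chang and Qing \cite{CQ} reduces here to $T_g=\frac1{12}\de_\nu S_g$, where $\nu$ is the outer unit normal. The metric $e^{2u}g$ has totally geodesic boundary and curvatures $Q$ and $T$ if and only if
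\begin{equation}\label{problem}\tag{QT}
\left\lbrace\begin{array}{rll}
P_g^4u+2Q_g&=2Qe^{4u}&\text{in } M,\\[0.5ex]
-\frac12\de_\nu\Delta_gu+T_g&=Te^{3u}&\text{on }\de M,\\[0.5ex]
\de_\nu u&=0&\text{on }\de M.
\end{array}\right.
\end{equation}
The total curvature $\kappa_g=\int_MQ_g+\int_{\de M}T_g$ is a conformal invariant, and it equals $4\pi^2\chi(M)$ if $g$ is locally conformally flat. The role of the Dirichlet energy is played by the conformally invariant quadratic form
\[
\PP_g(u)=\scal{P_g^{4,3}u,u}=\int_M\Big((\Delta_gu)^2+\frac23S_g|\nabla u|^2-2\Ric_g(\nabla u,\nabla u)\Big)dV_g
\]
on $H^2_\de(M)=\{u\in H^2(M):\de_\nu u=0\text{ on }\de M\}$. If $M$ is closed, then $P^{4,3}_g=P_g^4$. The property we are interested in is
\begin{equation}\label{P}\tag{P}
P_g^{4,3}\geq0\qquad\text{and}\qquad \ker P_g^{4,3}=\{\text{constants}\}.
\end{equation}
It is a hypothesis in the sharp Moser-Trudinger inequality and in the existence theorem of Chang and Yang \cite{CY}. Its second half is a hypothesis in the min-max theorems of Djadli and Malchiodi \cite{DM} and Ndiaye \cite{Nd}. On the upper hemisphere $\Sph^4_+$ it is immediate. There, Cruz-Bl\'azquez and DeLaTorre \cite{CD} obtained sharp Moser-Trudinger inequalities and solved \eqref{problem} for symmetric non-negative curvatures vanishing at the fixed boundary points. They regard $\Sph_+^4$ as a model of a locally conformally flat manifold with totally geodesic boundary. Their work is our starting point: on other such manifolds, even with $S_g>0$, the sign of the energy is already unclear.

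\medskip

The known criteria for \eqref{P} ask for more than positive scalar curvature. Eastwood and Singer \cite{ES} gave a pointwise condition on the Ricci tensor, and constructed metrics satisfying \eqref{P} on connected sums of copies of $\Sph^1\times\Sph^3$. Gursky \cite{Gu} proved \eqref{P} on closed manifolds with $S_g\geq0$ and $\kappa_g\geq0$. For $S_g>0$, Gursky and Viaclovsky \cite{GV} weakened the last assumption to
\begin{equation}\label{GV}
\kappa_g+\tfrac16Y(g)^2>0,
\end{equation}
where $Y(g)$ is the Yamabe constant; see Catino and Ndiaye \cite{CN} for manifolds with boundary. Since $Y(g)^2\leq384\pi^2$, condition \eqref{GV} fails for every metric when $\chi(M)\leq-16$. These results leave open whether $Y(g)>0$ alone implies \eqref{P}, or either half of it. As far as we know, this was undecided both in general and for locally conformally flat metrics.

We settle both questions, and the answers are opposite. The first one is affirmative.

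\begin{theorem}\label{th:flat}
Let $(M,g)$ be locally conformally flat, with $S_g\geq0$. Then
\begin{equation}\label{main}
\PP_g(u)\geq\frac13\int_MS_g|\nabla u|^2\,dV_g\qquad\text{for every }u\in H^2_\de(M).
\end{equation}
In particular, every locally conformally flat $(M,g)$ with $Y(g)>0$ satisfies \eqref{P}. The constant $\frac13$ cannot be improved, even among metrics conformal to $\Sph^4$ or to $\Sph^4_+$.
\end{theorem}

The sign assumptions are needed. The product of the unit sphere $\Sph^2$ and a closed hyperbolic surface is locally conformally flat and scalar flat, and the first spherical harmonics lie in $\ker P^4_g$. On a closed hyperbolic four-manifold, $P_g^4=\Delta_g^2+2\Delta_g$ has a negative eigenvalue as soon as $\lambda_1(-\Delta_g)<2$.

The Weyl tensor does not appear in \eqref{main}, so one might expect conformal flatness to be a technical assumption. It is not.

\begin{theorem}\label{th:counter}
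Assume that $Y(g)>0$. Let $N\in\N$, $0<\e<Y(g)$, and let $B$ be a ball in the interior of $M$. There exist smooth metrics $g'$ and $g''$, equal to $g$ outside $B$, $\e$-close to $g$ in $C^0$ and with Yamabe constants larger than $Y(g)-\e$, such that
\begin{enumerate}
\item[(i)] $P^{4,3}_{g'}$ has at least $N$ negative eigenvalues;
\item[(ii)] $\ker P^{4,3}_{g''}$ contains a non-constant function.
\end{enumerate}
\end{theorem}

Thus both halves of \eqref{P} fail for suitable metrics of positive scalar curvature on $\Sph^4$ and on $\Sph^4_+$, with Yamabe constant as close as we like to the round one.

Returning to \eqref{problem}, Theorem \ref{th:flat} has the following consequence. Its first assertion extends \cite[Proposition 4.1]{CD} from the hemisphere to the whole class, with the same constant. We write $\bar u$ for the mean value of $u$ on $(M,g)$.

\begin{theorem}\label{th:QT}
Let $(M,g)$ be locally conformally flat, with $Y(g)>0$ and $\de M\neq\emptyset$. There is a constant $C$ such that
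\begin{equation}\label{MT}
\log\int_Me^{4(u-\bar u)}dV_g\leq C+\frac1{4\pi^2}\PP_g(u)\qquad\text{for every }u\in H^2_\de(M).
\end{equation}
Moreover, one of the following holds:
\begin{enumerate}
\item[(i)] $\chi(M)=1$, and $(M,g)$ is conformally equivalent to $\Sph^4_+$;
\item[(ii)] $\chi(M)=0$, and \eqref{problem} with $Q=T=0$ has a solution, unique up to additive constants;
\item[(iii)] $\chi(M)<0$, and \eqref{problem} has exactly one solution for every pair of smooth functions $Q\leq0$, $T\leq0$ that do not both vanish identically.
\end{enumerate}
\end{theorem}

Let us describe the proofs. By a theorem of Schoen and Yau, a closed manifold as in Theorem \ref{th:flat} is a quotient of a domain of $\Sph^4$ by a group of M\"obius maps. In dimension $n\geq5$, Qing and Raske \cite{QR} inverted the Paneitz operator on such quotients by summing its fundamental solution over the group. This requires the Poincar\'e exponent to be less than $\frac{n-4}2$, which is impossible for $n=4$. We sum instead the mixed Hessian $d_xd_y\log|x-y|$. Up to sign, it is a reflection matrix times $|x-y|^{-2}$, so its size is exactly that of the Green's function of the \emph{conformal Laplacian}. This is how the scalar curvature enters.

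Convergence of the sum does not give its sign. To find the sign, we join the resulting operator on one-forms to the identity through a family of elliptic operators, and show that none of them has a kernel. The family is made of Poincar\'e series of Knapp-Stein kernels \cite{KS}, that is, of scattering matrices in the sense of Bunke and Olbrich \cite{BO}. Continuation in the spectral parameter was used by Guillarmou and Qing \cite{GQ} to study the sign of scalar scattering operators. No scattering theory is needed below.

For Theorem \ref{th:counter} we add to the metric a wave of small amplitude and high frequency. Such waves are familiar in general relativity \cite{Bu}, and it is known from Lohkamp's work \cite{Lo} that $C^0$-small perturbations can lower the scalar curvature in a prescribed way. Our wave subtracts a potential $a^2$ from the conformal Laplacian, and subtracts $\frac23a^2|\nabla u|^2$ from the Paneitz energy density if $\nabla u$ points in a suitable direction. This is twice what \eqref{main} can absorb. Concentrating the wave near a two-dimensional disk, we make the Paneitz energy negative with almost no effect on the Yamabe constant.

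\section{Notation and preliminaries}

\subsection{Notation} The letter $C$ stands for positive constants whose value may vary, and $(\cdot,\cdot)$ for the $L^2$ product of one-forms on $M$. We omit the metric and the volume element when they are clear. We set
\[
L_g=-6\Delta_g+S_g,\qquad E_g(f)=\int_M\left(6|\nabla f|^2+S_gf^2\right),\qquad Y(g)=\inf_{f\in H^1(M)\setminus\{0\}}\frac{E_g(f)}{\norm f_{L^4}^2}.
\]
The metric $\phi^2g$ has scalar curvature $\phi^{-3}L_g\phi$. If $\de_\nu\phi=0$, its boundary is totally geodesic, and it has the same $Y$ and $\PP$ as $g$. If $Y(g)>0$, then $E_g^{1/2}$ is equivalent to the $H^1$ norm, and the first Neumann eigenfunction of $L_g$ yields a conformal metric with positive scalar curvature. By Bochner's formula,
\begin{equation}\label{bochner}
\PP_g(u)=\int_M\Big(2|\nabla^2u|^2-(\Delta u)^2+\frac23S_g|\nabla u|^2\Big)
\end{equation}
for smooth $u$ supported in the interior of $M$.

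\subsection{The universal cover}\label{sec:cover} We use the following Liouville theorem of Schoen and Yau \cite{SY}, whose proof in this generality was completed in \cite{LUY,CL}.

\begin{theorem}\label{th:SY}
Let $X$ be a complete, connected, locally conformally flat manifold of dimension $n\geq3$ with non-negative scalar curvature. Every conformal map $\Phi:X\to\Sph^n$ is injective, and $\de\Phi(X)$ has zero Newtonian capacity.
\end{theorem}

In the rest of this section and in Section \ref{sec:family}, $(M,g)$ is closed, locally conformally flat and not flat, and $S_g\geq0$. Let $X$ be its universal cover and $\GG$ the deck group. We identify objects on $M$ with their lifts, and apply Theorem \ref{th:SY} to the developing map $\Phi$. A compact set of zero capacity has measure zero and does not disconnect $\Sph^4$. Hence $\Lambda=\Sph^4\setminus\Phi(X)$ equals $\de\Phi(X)$, and it has zero capacity and zero measure.

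Choose $o\in X$ and send it to infinity. Then $X\setminus\{o\}$ is identified with $\R^4\setminus\Lambda$, with $\Lambda$ compact, and
\[
g=\psi^2|dx|^2,\qquad -6\Delta\psi=S_g\psi^3\geq0.
\]
Since $\psi>0$ and $\Lambda$ has zero capacity, $\psi$ extends to a positive superharmonic function on $\R^4$. Define
\[
\rho(x,y)=\psi(x)\psi(y)|x-y|^2.
\]
Every M\"obius map $\gamma$ satisfies $|\gamma x-\gamma y|^2=|\gamma'(x)||\gamma'(y)||x-y|^2$. Therefore $\rho$ is a smooth function on $X\times X$, independent of the choices of $\Phi$ and $o$, and $\rho(\gamma x,\gamma y)=\rho(x,y)$ for $\gamma\in\GG$. It is positive off the diagonal and comparable to $\dist(x,y)^2$ near it. Moreover, $\rho(o,\cdot)$ is a positive multiple of $\psi$. For $\gamma\neq1$ we put $r_\gamma=\rho(o,\gamma o)$.

By conformal covariance, $1/\rho$ is annihilated by $L_g$ in each variable off the diagonal. It is thus a positive solution of an elliptic equation on $X\times X$, which has bounded geometry. The Harnack inequality and interior estimates give, for $k\geq1$ and $t>0$,
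\begin{equation}\label{harnack}
|\nabla^k\log\rho|\leq C_{k,t}\qquad\text{where }\dist(x,y)\geq t.
\end{equation}
In particular, if $B\subset X$ is a closed ball centered at $o$, then for all but finitely many $\gamma\in\GG$,
\begin{equation}\label{harnack2}
\dist(B,\gamma B)\geq1\quad\text{and}\quad C^{-1}r_\gamma\leq\rho(x,\gamma y)\leq Cr_\gamma\quad\text{for }x,y\in B.
\end{equation}

\begin{lemma}\label{lem:series}
For every $x\in X$,
\begin{equation}\label{green}
\int_X\frac{S_g(y)}{\rho(x,y)}\,dV_g(y)\leq24\pi^2.
\end{equation}
If $S_g\not\equiv0$, then $\sum_{\gamma\neq1}r_\gamma^{-1}<\infty$. In all cases,
\begin{equation}\label{series}
\sum_{\gamma\neq1}r_\gamma^{-1-s}\leq\frac Cs\qquad\text{for }0<s\leq1.
\end{equation}
\end{lemma}

\begin{proof}
By the Riesz decomposition of $\psi$,
\[
\psi(x)\geq\frac1{24\pi^2}\int_{\R^4\setminus\Lambda}\frac{S_g(y)\psi(y)^3}{|x-y|^2}\,dy.
\]
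This is \eqref{green} for $x\neq o$, and $o$ is arbitrary. Fix a ball $B$ centered at $o$ that projects onto $M$. The sets $\gamma B$ have bounded overlap. If $S_g\not\equiv0$, then \eqref{green} and \eqref{harnack2} give $\sum r_\gamma^{-1}<\infty$, which implies \eqref{series}.

Suppose now that $S_g\equiv0$. Take $0\leq\theta\in C_c^\infty(\R^4)$ equal to $1$ near $\Lambda$. The mollifications $\psi_j$ of $\psi$ are positive and superharmonic. Testing $-\Delta\psi_j\geq0$ against $\theta\psi_j^{-s}$, we get
\[
s\int\theta|\nabla\psi_j|^2\psi_j^{-1-s}dx\leq\int\psi_j^{-s}\,\nabla\psi_j\cdot\nabla\theta\,dx\leq C,
\]
since $\psi$ is smooth near the support of $\nabla\theta$. By Fatou's lemma, and in terms of $g$,
\begin{equation}\label{caccioppoli}
\int_X\theta\,|\nabla\log\psi|_g^2\,\psi^{-1-s}\,dV_g\leq\frac Cs.
\end{equation}
We claim that $\int_{\gamma B}|\nabla\log\psi|_g^2\,dV_g\geq c>0$ for all but finitely many $\gamma$. Otherwise, by \eqref{harnack}, there are distinct $\gamma_j$ such that $\psi(\gamma_j\,\cdot)/\psi(\gamma_jo)\to1$ in $C^2(B)$. As the metrics $\psi(\gamma_j\,\cdot)^{-2}g$ are flat, $g$ would be flat, which we have excluded. Since $\theta=1$ on $\gamma B$ for all but finitely many $\gamma$, \eqref{series} follows from the claim, \eqref{harnack2} and \eqref{caccioppoli}.
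\end{proof}

\section{A family of positive operators on one-forms}\label{sec:family}

For $s\in\mathbb C$ and $x\neq y$ in $X$, let
\[
K_s(x,y)=-\tfrac12\,\rho(x,y)^{-s}\,d_xd_y\log\rho(x,y)\in T_x^*X\otimes T_y^*X.
\]
Using $g$, we view $K_s(x,y)$ as a map $T_y^*X\to T_x^*X$. This kernel is symmetric and $\GG$-invariant. The notation $K_s(x,\gamma y)$ includes the pull-back by $\gamma$ in the second variable. The factors $\psi$ do not contribute to $d_xd_y\log\rho$, so the Euclidean components of $K_s$ are $\psi(x)^{-s}\psi(y)^{-s}k_s(x-y)$, where
\[
k_s(z)=|z|^{-2-2s}\Big(I-2\frac{z\otimes z}{|z|^2}\Big).
\]
The matrix in parentheses is orthogonal. Hence the operator norm of $K_s$ with respect to $g$ is
\begin{equation}\label{size}
|K_s(x,y)|=\rho(x,y)^{-1-\re s}.
\end{equation}

For $0<\re s<1$ we have, in the sense of distributions,
\[
k_s=\frac s{1+s}|z|^{-2-2s}I-\frac1{2s(1+s)}\nabla^2|z|^{-2s}.
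\]
The Fourier transform of $|z|^{-2t}$ on $\R^4$ is $\pi^24^{2-t}\frac{\Gamma(2-t)}{\Gamma(t)}|\xi|^{2t-4}$ for $0<\re t<2$. Consequently $b(s)\widehat{k_s}=m_s$, where
\begin{equation}\label{symbol}
m_s(\xi)=|\xi|^{2s-2}\Big(sI+2(1-s)\frac{\xi\otimes\xi}{|\xi|^2}\Big),\qquad b(s)=\frac{\Gamma(2+s)}{4^{1-s}\pi^2\,\Gamma(1-s)}.
\end{equation}
Note that $m_s(\xi)$ is positive definite for $0<s\leq1$ and $\xi\neq0$, and that $m_1=I$. The function $b$ is holomorphic for $\re s>0$, positive on $(0,1)$, and $b(1)=0$.

For $0<\re s<1$ and a smooth one-form $\alpha$ on $M$, define
\[
A_s\alpha(x)=b(s)\int_XK_s(x,y)\alpha(y)\,dV_g(y).
\]
By \eqref{size}, \eqref{harnack2} and \eqref{series}, the integral converges absolutely and defines a one-form on $M$. In Euclidean components,
\begin{equation}\label{convolution}
A_s\alpha=b(s)\,\psi^{-s}\,k_s*(\psi^{2-s}\alpha)\qquad\text{on }\R^4\setminus\Lambda.
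\end{equation}

\begin{lemma}\label{lem:family}
The family $A_s$ extends to the half-plane $\re s>0$ in such a way that:
\begin{enumerate}
\item[(i)] $A_s$ is a classical pseudodifferential operator of order $2s-2$, with principal symbol $m_s$ computed in the metric $g$, and $A_1$ is the identity;
\item[(ii)] $s\mapsto(A_s\alpha,\beta)$ is holomorphic for smooth $\alpha,\beta$, and the norm of $A_s:H^{\re s-1}\to H^{1-\re s}$ is locally bounded in $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a finite partition of unity $\{\theta_i\}$ on $M$, so fine that any two intersecting supports lie in a common evenly covered ball. For such a pair, lift the ball to $X$ and choose $o$ outside the lift. By \eqref{symbol} and \eqref{convolution},
\begin{equation}\label{local}
\theta_iA_s\theta_j=\theta_i\,\psi^{-s}\,m_s(D)\,\psi^{2-s}\theta_j+b(s)R_s,
\end{equation}
where $m_s(D)$ is the Fourier multiplier with symbol $m_s$, and $R_s$ has kernel
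\[
\theta_i(x)\theta_j(y)\sum_{\gamma\neq1}K_s(x,\gamma y).
\]
If the supports are disjoint, only the second term is present, and the sum runs over all of $\GG$. By \eqref{harnack}, \eqref{harnack2} and \eqref{series}, these series converge with all their derivatives, locally uniformly in $\re s>0$. For the derivatives, note that $\rho K_0$ is a unit-norm conformally covariant tensor whose covariant derivatives are linear in $\rho K_0$, with coefficients that are polynomials in the derivatives of $\log\rho$. Indeed, for fixed $y$, the one-forms $K_0(\cdot,y)w$ are parallel for the flat metric $\rho(\cdot,y)^{-2}g$, as one sees by inverting about $y$, and likewise in the other variable. Thus $|\nabla^kK_s|\leq C\rho^{-1-\re s}$ away from the diagonal, and $R_s$ is a holomorphic family of smoothing operators.

The first term in \eqref{local} also makes sense, and depends holomorphically on $s$, for all $\re s>0$. The part of $m_s$ near $\xi=0$ is integrable and contributes a smooth kernel. The remaining part is a classical symbol bounded by $C(1+|\xi|)^{2\re s-2}$, locally uniformly in $s$. This gives the extension, its symbol and (ii). Finally, $m_1=I$ and $b(1)=0$, so $A_1=\sum_{i,j}\theta_i\theta_j$ is the identity.
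\end{proof}

\begin{lemma}\label{lem:injective}
If $0<s<1$, $\alpha$ is smooth and $A_s\alpha=0$, then $\alpha=0$.
\end{lemma}

\begin{proof}
Let $F=\psi^{2-s}\alpha$, regarded as an $\R^4$-valued function defined almost everywhere on $\R^4$. Its Euclidean length is at most $C\psi^{3-s}$, and by \eqref{series},
\[
\int_{\R^4}\psi^{3-s}dx=C\int_X\rho(o,y)^{-1-s}\,dV_g(y)<\infty.
\]
Thus $F\in L^1(\R^4)$. Since $\Lambda$ has measure zero, \eqref{convolution} gives $k_s*F=0$ almost everywhere. Let $h$ be a vector field with $\widehat h\in C_c^\infty(\R^4\setminus\{0\})$. The function $|k_s|*|h|$ is bounded, so Fubini's theorem yields $\int F\cdot(k_s*h)\,dx=0$. As $m_s(\xi)$ is invertible, the Fourier transform of $k_s*h$ is an arbitrary element of $C_c^\infty(\R^4\setminus\{0\};\mathbb C^4)$. Hence the continuous function $\widehat F$ vanishes, and $F=0$.
\end{proof}

\begin{proposition}\label{pr:positive}
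For $0<s<1$ and every smooth one-form $\alpha$ on $M$, we have $(A_s\alpha,\alpha)\geq0$.
\end{proposition}

\begin{proof}
Let $J=(1+\nabla^*\nabla)^{1/2}$ act on one-forms, and set $B_s=J^{1-s}A_sJ^{1-s}$. By Lemma \ref{lem:family}, the operators $B_s$ are locally uniformly bounded on $L^2$, and their matrix elements between eigenforms of $J$ are holomorphic. Hence $s\mapsto B_s$ is holomorphic in the operator norm for $\re s>0$, and in particular continuous.

For real $s\in(0,1]$, $B_s$ is a self-adjoint elliptic pseudodifferential operator of order zero. It is therefore Fredholm, and its kernel consists of smooth forms. By Lemma \ref{lem:injective} it is invertible for $s<1$, and $B_1$ is the identity. The minimum of the spectrum of $B_s$ is then a continuous function on $(0,1]$ which never vanishes and equals $1$ at $s=1$. So it is positive, and the conclusion follows.
\end{proof}

\section{Proof of Theorem \ref{th:flat}}\label{sec:proof1}

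We first assume that $M$ is closed. If $g$ is flat there is nothing to prove, so we are in the setting of Section \ref{sec:cover}. By density, we may take $u$ smooth. For a function $v$, consider the one-form
\[
Nv=-d\Delta_gv+\left(\tfrac23S_g\,g-2\Ric_g\right)(\nabla v,\cdot).
\]
Then $-\dv_gNv=P_g^4v$, and $(Nu,du)=\PP_g(u)$. We claim that
\begin{equation}\label{inverse}
\int_XK_0(x,y)\,Nv(y)\,dV_g(y)=8\pi^2\,dv(x)\qquad\text{for }v\in C_c^\infty(X).
\end{equation}
By linearity we may assume that $v$ has small support, and choose the point at infinity away from it and from $x$. In Euclidean terms, $k_0=\nabla^2\log|z|$ and $\dv(\psi^2Nv)=-\psi^4P_g^4v=-\Delta^2v$. Since $\Delta^2\log|z|=-8\pi^2\delta_0$, the left-hand side of \eqref{inverse} equals
\[
k_0*(\psi^2Nv)=-\nabla\left(\log|\cdot|*\Delta^2v\right)=8\pi^2\nabla v,
\]
as claimed.

Now fix $\theta\in C_c^\infty(X)$ with $\sum_{\gamma\in\GG}\theta\circ\gamma=1$, and put $v=\theta u$. Then $u=\sum_\gamma\gamma^*v$ and $Nu=\sum_\gamma\gamma^*Nv$.

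\medskip

\emph{The case $S_g\not\equiv0$.} By Lemma \ref{lem:series} and \eqref{size}, the integral
\[
\KK\alpha(x)=\frac1{8\pi^2}\int_XK_0(x,y)\alpha(y)\,dV_g(y)
\]
converges absolutely for every smooth one-form $\alpha$ on $M$. The operator $\KK$ is symmetric. Since $|K_s|\leq\rho^{-1}+\rho^{-3/2}$ for $0<s\leq\frac12$, we can let $s\to0$ in Proposition \ref{pr:positive} by dominated convergence, and find that $\KK\geq0$. Summing \eqref{inverse} over the translates of $v$ gives $\KK Nu=du$. Hence
\[
\PP_g(u)=(\KK Nu,Nu)\geq0.
\]
Let $\beta=S_g\,du$ and $Z=\int_MS_g|\nabla u|^2$. The function $G(x,y)=\sum_\gamma\rho(x,\gamma y)^{-1}$ is symmetric on $M\times M$. By \eqref{size} and \eqref{green},
\[
(\KK\beta,\beta)\leq\frac1{8\pi^2}\iint_{M\times M}G(x,y)S_g(x)S_g(y)\,\frac{|\nabla u(x)|^2+|\nabla u(y)|^2}2\leq3Z.
\]
The Cauchy-Schwarz inequality for the non-negative operator $\KK$ now gives
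\[
Z^2=(\KK Nu,\beta)^2\leq(\KK Nu,Nu)\,(\KK\beta,\beta)\leq3Z\,\PP_g(u),
\]
and \eqref{main} follows.

\medskip

\emph{The case $S_g\equiv0$.} Here $\KK$ need not be defined, and we use a cancellation instead. By Proposition \ref{pr:positive}, for $0<s<1$,
\begin{equation}\label{unfold}
0\leq\frac{(A_sNu,Nu)}{b(s)}=\sum_{\gamma\in\GG}I_\gamma(s),\qquad I_\gamma(s)=\iint_{X\times X}\scal{K_s(x,\gamma y)Nv(y),Nv(x)}.
\end{equation}
Each $I_\gamma$ is continuous at $s=0$. By \eqref{inverse}, $I_\gamma(0)=8\pi^2\int_X\scal{d(v\circ\gamma^{-1}),Nv}$. This vanishes for all but finitely many $\gamma$, and $\sum_\gamma I_\gamma(0)=8\pi^2\PP_g(u)$.

Let $B$ be a ball centered at $o$ that contains the support of $v$. Discarding finitely many $\gamma$, we may assume \eqref{harnack2} and $r_\gamma\geq1$. For $x,y\in B$, write
\[
\log\frac{\rho(x,\gamma y)}{r_\gamma}=p(x)+q(y)+e(x,y),
\]
where $p(x)=\log(\rho(x,\gamma o)/r_\gamma)$ and $q(y)=\log(\rho(o,\gamma y)/r_\gamma)$. The left-hand side is uniformly bounded. The function $e$ vanishes if $x=o$ or $y=o$, and $d_xd_ye=-2K_0(x,\gamma y)$. So $|e|\leq C/r_\gamma$, and
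\[
K_s(x,\gamma y)=r_\gamma^{-s}\left(1-sp(x)-sq(y)+O(s^2+s/r_\gamma)\right)K_0(x,\gamma y).
\]
Since $B\cap\gamma B=\emptyset$, \eqref{inverse} shows that the terms $1$ and $p(x)$ contribute zero to $I_\gamma(s)$ after integration in $y$. By symmetry, $q(y)$ contributes zero after integration in $x$. Therefore
\[
|I_\gamma(s)|\leq C\left(s^2r_\gamma^{-1-s}+s\,r_\gamma^{-2}\right).
\]
By \eqref{series}, the sum of these terms is $O(s)$. Letting $s\to0$ in \eqref{unfold}, we conclude that $\PP_g(u)\geq0$.

\medskip

\emph{Manifolds with boundary.} A conformal chart at a boundary point maps $\de M$ to an umbilic hypersurface of $\R^4$, which we may take to be a hyperplane. Reflecting these charts, we obtain a smooth flat conformal structure on the double $\widehat M$, preserved by the natural involution. Let $\hat g$ be a smooth invariant metric in this class. On $M$ we have $g=\phi^2\hat g$, and $\de_\nu\phi=0$ because $\de M$ is totally geodesic for both metrics. So the even extension of $\phi$ is of class $C^2$, and $h=L_{\hat g}\phi$ is continuous and non-negative. We claim that
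\begin{equation}\label{double}
\PP_{\hat g}(u)\geq\frac13\int_{\widehat M}\frac h\phi\,|\nabla u|_{\hat g}^2\,dV_{\hat g}\qquad\text{for }u\in H^2(\widehat M).
\end{equation}
If $\phi$ is smooth, and in particular if $h\equiv0$, this is \eqref{main} for $(\widehat M,\phi^2\hat g)$. If $h\not\equiv0$, then $L_{\hat g}$ is positive and has a positive Green's function. Choose smooth $h_j>0$ converging uniformly to $h$. The functions $\phi_j=L_{\hat g}^{-1}h_j$ are smooth and positive and converge uniformly to $\phi$, so \eqref{double} follows by passing to the limit. The even extension of any $u\in H^2_\de(M)$ belongs to $H^2(\widehat M)$, and for it \eqref{double} is \eqref{main} multiplied by two.

If $Y(g)>0$, we obtain \eqref{P} by applying \eqref{main} to a conformal metric with positive scalar curvature and totally geodesic boundary.

\medskip

\emph{Sharpness.} Identify $\Sph^4$ minus two antipodal points conformally with $\R\times\Sph^3$. Let $\eta_j$ be standard mollifiers on $\R$ and $\phi_j=\eta_j*e^{-|t|}$. The metric $g_j=\phi_j(t)^2(dt^2+g_{\Sph^3})$ extends smoothly to $\Sph^4$, and
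\[
S_{g_j}\phi_j^3=6(\phi_j-\phi_j'')=12\eta_j\geq0.
\]
Let $u=u(t)$ with $u'=e^{-2|t|}$. Then $u\in H^2(\Sph^4)$, and
\begin{align*}
\PP_{g_j}(u)&=2\pi^2\int_\R\left((u'')^2+4(u')^2\right)dt=8\pi^2,\\
\int_{\Sph^4} S_{g_j}|\nabla u|^2\,dV_{g_j}&=24\pi^2\int_\R\frac{\eta_j}{\phi_j}(u')^2\,dt\longrightarrow24\pi^2.
\end{align*}
Restricting to $\R\times\Sph^3_+$ gives the same ratio on the hemisphere. \qed

\section{Proof of Theorem \ref{th:counter}}

We write points of $\R^4$ as $x=(y,z)$, with $y=(x_1,x_2)$ and $z=(x_3,x_4)$. In the next two lemmas, $g$ is Euclidean on an interior coordinate domain $U=\{|y|<2,\ |z|<2\}$. Given $a\in C_c^\infty(U)$, we define
\begin{align*}
E^a(f)&=E_g(f)-\int_Ua^2f^2,&&f\in H^1(M),\\
\PP^a(u)&=\int_U\Big((\Delta u)^2-\frac23a^2(\de_1u)^2+\frac43a^2|\nabla'u|^2\Big)dx,&&u\in C_c^\infty(U),
\end{align*}
where $\nabla'=(\de_2,\de_3,\de_4)$. These forms are limits of Yamabe and Paneitz energies. Namely, for $\lambda\geq1$ let
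\[
\Theta(t)=\begin{pmatrix}\cos t&\sin t\\ \sin t&-\cos t\end{pmatrix},\qquad h=\exp\Big(\frac{\sqrt2\,a(x)}\lambda\,\Theta(\lambda x_2)\Big),
\]
with rows and columns indexed by $\{3,4\}$. Let $g_{\lambda,a}$ be the smooth metric that equals $g$ outside $U$ and
\[
dx_1^2+dx_2^2+\sum_{i,j=3}^4h_{ij}\,dx_i\,dx_j\qquad\text{in }U.
\]
Then $g_{\lambda,a}=g+O(\lambda^{-1})$ uniformly. Since $\det h=1$, the two metrics have the same volume element.

\begin{lemma}\label{lem:wave}
There is a constant $C$, depending on $a$, such that
\begin{equation}\label{limitE}
|E_{g_{\lambda,ta}}(f)-E^{ta}(f)|\leq\frac C\lambda\norm f_{H^1}^2\qquad\text{for }t\in[0,1]\text{ and }f\in H^1(M).
\end{equation}
Moreover, $\PP_{g_{\lambda,a}}(u)\to\PP^a(u)$ as $\lambda\to\infty$, for every $u\in C_c^\infty(U)$.
\end{lemma}

\begin{proof}
All the derivatives of $h$ that involve only $x_1,x_3,x_4$ are $O(\lambda^{-1})$, while
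\[
\de_2h=\sqrt2\,a\,\Theta'(\lambda x_2)+O(\lambda^{-1}),\qquad(\Theta')^2=I.
\]
If the metrics $k_t$ have a common volume element, then $dt^2+k_t$ has scalar curvature $S_{k_t}-\frac14\tr\left((k_t^{-1}\de_tk_t)^2\right)$. Using this for $t=x_1$ and then for $t=x_2$, we find that in $U$
\begin{equation}\label{scalar}
S_{g_{\lambda,a}}=S_h-\frac14\sum_{i=1}^2\tr\left((h^{-1}\de_ih)^2\right)=-a^2+O(\lambda^{-1}).
\end{equation}
Here $S_h$ is the scalar curvature of the surfaces $\{y=\text{const}\}$. The same estimate holds for $ta$, uniformly in $t\in[0,1]$, and \eqref{limitE} follows.

Up to errors $O(\lambda^{-1})$, the only non-zero Christoffel symbols are
\[
\Gamma^2_{ij}=-\frac a{\sqrt2}\Theta'_{ij}(\lambda x_2),\qquad\Gamma^i_{2j}=\Gamma^i_{j2}=\frac a{\sqrt2}\Theta'_{ij}(\lambda x_2),\qquad i,j\in\{3,4\}.
\]
Since $\tr\Theta'=0$, the Laplacian of $u$ converges uniformly to the Euclidean one. In the squared norm of the Hessian, the terms linear in $\Theta'(\lambda x_2)$ converge weakly to zero, and the quadratic ones add up to $a^2|\nabla'u|^2$. Hence
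\[
\int_U|\nabla^2u|^2_{g_{\lambda,a}}\longrightarrow\int_U\Big(\sum_{i,j=1}^4(\de_i\de_ju)^2+a^2|\nabla'u|^2\Big)dx=\int_U\left((\Delta u)^2+a^2|\nabla'u|^2\right)dx.
\]
Inserting this and \eqref{scalar} in \eqref{bochner} completes the proof.
\end{proof}

We now choose the amplitude. Fix $\eta\in C_c^\infty(\{|y|<1\})$ with $\int\eta^2dy=1$, and $w\in C_c^\infty(\{|z|<2\})$ with $0\leq w\leq1$ and $w=1$ for $|z|\leq1$. For large $\ell$, let
\begin{equation}\label{amplitude}
\delta=e^{-\ell},\qquad a(y,z)=\sqrt{\frac{9\pi}\ell}\;\frac1\delta\,\eta\Big(\frac y\delta\Big)\,w(z).
\end{equation}

\begin{lemma}\label{lem:tube}
Assume that $S_g\geq0$ and $Y(g)>0$, and let $N\in\N$ and $\e>0$. If $\ell$ is large enough, then
\begin{enumerate}
\item[(i)] $E^a(f)\geq\frac18E_g(f)$ for every $f\in H^1(M)$;
\item[(ii)] $E^a(f)\geq(Y(g)-\e)\norm f_{L^4}^2$ for every $f\in H^1(M)$;
\item[(iii)] $\PP^a$ is negative definite on an $N$-dimensional subspace of $C_c^\infty(U)$.
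\end{enumerate}
\end{lemma}

\begin{proof}
In this proof, the constants do not depend on $\ell$.

(i) Let $f$ be smooth on the closed unit disk $\mathbb D\subset\R^2$, and let $f_r$ be its mean value on the circle $|y|=r$. By the Cauchy-Schwarz, trace and Poincar\'e inequalities, respectively,
\begin{gather*}
|f_\delta-f_1|\leq\sqrt{\frac\ell{2\pi}}\,\norm{\nabla f}_{L^2(\mathbb D)},\qquad|f_1|\leq C\norm f_{H^1(\mathbb D)},\\
\delta^{-2}\int_{\{|y|<\delta\}}(f-f_\delta)^2dy\leq C\norm{\nabla f}^2_{L^2(\mathbb D)}.
\end{gather*}
It follows that
\[
\Big(\delta^{-2}\int\eta(y/\delta)^2f^2\,dy\Big)^{1/2}\leq\sqrt{\frac\ell{2\pi}}\,\norm{\nabla f}_{L^2(\mathbb D)}+C\norm f_{H^1(\mathbb D)}.
\]
For a function $f$ on $M$, we apply this for each fixed $z$, square and integrate. Since $S_g\geq0$ and $Y(g)>0$, we get
\[
\int_Ua^2f^2\leq\frac92\int_M|\nabla f|^2+\frac C{\sqrt\ell}\norm f^2_{H^1}\leq\Big(\frac34+\frac C{\sqrt\ell}\Big)E_g(f),
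\]
which proves (i).

(ii) Let $\norm f_{L^4}=1$, and let $\phi$ solve $L_g\phi=f^3$ with Neumann boundary condition. Then $E_g(\phi)=\int f^3\phi\leq\norm\phi_{L^4}$, so that $E^a(\phi)\leq E_g(\phi)\leq1/Y(g)$. Elliptic estimates give $\norm\phi_{W^{2,4/3}}\leq C$. In dimension four, functions in $W^{2,4/3}$ have $L^2$ traces on two-dimensional planes \cite[Theorem 4.12]{AF}. Thus $\int_{\{|z|<2\}}\phi(y,z)^2dz\leq C$ uniformly in $|y|<1$, and therefore $\int a^2\phi^2\leq C/\ell$. By (i), $E^a$ is positive and $\int a^2f^2\leq7E^a(f)$. Using the same symbols for the associated bilinear forms, we obtain
\[
1=E_g(\phi,f)=E^a(\phi,f)+\int_Ua^2\phi f\leq\Big(\frac1{\sqrt{Y(g)}}+\frac C{\sqrt\ell}\Big)\sqrt{E^a(f)}.
\]
This proves (ii).

(iii) Fix a smooth function $\omega:\R\to[0,1]$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, with $\int(\omega')^2\leq\frac54$. Fix also an $N$-dimensional space $V\subset C_c^\infty(\{|z|<1\})$. For $\beta\in V$, let
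\[
u=x_1\,\zeta(|y|)\,\beta(z),\qquad\zeta(r)=\omega\Big(\frac1\ell\log\frac1r\Big).
\]
These functions form an $N$-dimensional subspace of $C_c^\infty(U)$. We normalize $\norm\beta_{L^2}=1$. With $r=|y|$,
\[
\Delta_y(x_1\zeta)=x_1\Big(\zeta''+\frac3r\zeta'\Big)=\frac{x_1}{r^2}\Big(-\frac{2\omega'}\ell+\frac{\omega''}{\ell^2}\Big),
\]
and hence
\[
\int\left(\Delta_y(x_1\zeta)\right)^2dy=\frac{4\pi}\ell\int(\omega')^2+O(\ell^{-2})\leq\frac{5\pi}\ell+O(\ell^{-2}).
\]
Moreover, $\zeta\leq C\ell^{-1}\log(1/r)$ for $r<1$, so $\norm{x_1\zeta}_{L^2(\R^2)}\leq C/\ell$. Thus
\[
\int_U(\Delta u)^2dx\leq\frac{5\pi}\ell+O(\ell^{-3/2}).
\]
On the support of $a$ we have $u=x_1\beta$, so $\de_1u=\beta$ and $|\nabla'u|\leq C\delta$. By \eqref{amplitude},
\[
\PP^a(u)\leq\frac{5\pi}\ell-\frac23\cdot\frac{9\pi}\ell+O(\ell^{-3/2})=-\frac\pi\ell+O(\ell^{-3/2}),
\]
uniformly on the unit sphere of $V$.
\end{proof}

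\begin{proof}[Proof of Theorem \ref{th:counter}]
We first reduce to the setting of the lemmas. Let $p\in B$, and let $\theta\in C_c^\infty(\R^4)$ be a cut-off function equal to $1$ near the origin. In normal coordinates at $p$, replace $g$ by
\[
\theta(x/r)|dx|^2+(1-\theta(x/r))g
\]
(compare \cite{Ko}). As $r\to0$, these metrics converge uniformly to $g$ and have bounded curvature. Their scalar curvatures therefore converge in $L^2$, and their Yamabe constants converge to $Y(g)$. So we may assume that $g$ is flat on a ball $B'\subset B$ centered at $p$.

Let $G$ be the Neumann Green's function of $L_g$ with pole $p$, and take $t_0>\sup_{M\setminus B'}G$. Let $F$ be smooth, concave and non-decreasing, with $F(t)=t$ for $t\leq t_0$ and $F$ constant for $t\geq2t_0$. The function $\phi=F(G)$ is smooth, positive and constant near $p$, and $\de_\nu\phi=0$. Moreover, $L_g\phi=0$ outside $B'$, and $L_g\phi=-6F''(G)|\nabla G|^2\geq0$ in $B'$. Hence, for a large constant $c$, the metric $g_0=c\,\phi^2g$ has non-negative scalar curvature, and $B'$ contains an isometric copy of $U$. Also $Y(g_0)=Y(g)$.

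Increasing $N$, we may assume that $P^{4,3}_{g_0}$ has fewer than $N$ negative eigenvalues. Fix $a$ given by Lemma \ref{lem:tube} for $g_0$, $N$ and $\e/2$, and consider the metrics $g_t=(g_0)_{\lambda,ta}$, $t\in[0,1]$. Since $E^{ta}\geq E^a$, Lemmas \ref{lem:wave} and \ref{lem:tube} show that, for large $\lambda$, we have $Y(g_t)>Y(g)-\e$ for all $t$, and $\PP_{g_1}$ is negative definite on a space of dimension $N$.

Let $\mu_N(t)$ be the $N$-th eigenvalue of $P^{4,3}_{g_t}$ on the space of functions with zero mean value. This space does not depend on $t$, and $\mu_N$ is continuous by the min-max principle. As $\PP$ is invariant under the addition of constants, $\mu_N(1)<0\leq\mu_N(0)$. So $\mu_N(t_*)=0$ for some $t_*$, and a corresponding eigenfunction is a non-constant element of $\ker P^{4,3}_{g_{t_*}}$.

The metrics $g'=c^{-1}\phi^{-2}g_1$ and $g''=c^{-1}\phi^{-2}g_{t_*}$ equal $g$ outside $B$ and differ from it by $O(\lambda^{-1})$. By conformal invariance, they have all the required properties.
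\end{proof}

\section{Proof of Theorem \ref{th:QT}}

By Theorem \ref{th:flat}, $(M,g)$ satisfies \eqref{P}. The double $(\widehat M,\hat g)$ constructed in Section \ref{sec:proof1} has $L_{\hat g}>0$, so it satisfies \eqref{P} too. On a closed four-manifold with property \eqref{P}, the Adams inequality (see \cite{CY} and \cite[Section 2]{HY}) gives
\[
\log\int_{\widehat M}e^{4u}\,dV_{\hat g}\leq C+4\tilde u+\frac1{8\pi^2}\PP_{\hat g}(u),
\]
where $\tilde u$ is the mean value with respect to $\hat g$. To change the mean value we argue as in \cite[Proposition 4.3]{CD}. Let $\bar u$ be the mean value with respect to the even extension of $dV_g$. By \eqref{P}, there is $w\in H^2(\widehat M)$ with $\scal{P^4_{\hat g}w,u}=16\pi^2(\bar u-\tilde u)$ for all $u$, and $w$ is bounded by elliptic regularity. Applying the inequality to $u+w$ replaces $\tilde u$ by $\bar u$, with a different constant $C$. For even functions, this is \eqref{MT}.

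Gursky \cite{Gu} proved that a closed four-manifold with positive Yamabe constant has total $Q$ curvature at most $8\pi^2$, with equality only if it is conformal to $\Sph^4$. Here $\kappa_{\hat g}=4\pi^2\chi(\widehat M)=8\pi^2\chi(M)$, so $\chi(M)\leq1$. If equality holds, the involution of $\widehat M$ is a M\"obius map fixing a hypersurface. It is then a reflection, and we obtain (i).

Solutions of \eqref{problem} are the critical points in $H^2_\de(M)$ of
\[
I(u)=\PP_g(u)+4\int_MQ_gu+4\int_{\de M}T_gu-\int_MQe^{4u}-\frac43\int_{\de M}Te^{3u}.
\]
Indeed, $e^{u}$ and its trace lie in every $L^p$, $p<\infty$, so $I$ is of class $C^1$ and its critical points are smooth by elliptic regularity. Write $u=v+\bar u$. By \eqref{P}, $\PP_g(u)\geq c\norm v^2_{H^2}$ for some $c>0$. The linear terms of $I$ add up to $16\pi^2\chi(M)\bar u+O(\norm v_{H^2})$. If $\chi(M)=0$ and $Q=T=0$, then $I$ is a coercive quadratic function of $v$ alone, which gives (ii).

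Finally, let $\chi(M)<0$, and let $Q,T\leq0$ be not both zero. The exponential terms of $I$ are non-negative and convex. By Jensen's inequality, their sum is at least $c\exp(k\bar u-C\norm v_{H^2})$, with $k=4$ if $Q\not\equiv0$ and $k=3$ otherwise. For $\bar u\geq0$ this is at least $(16\pi^2|\chi(M)|+1)\bar u-C\norm v_{H^2}-C$, while for $\bar u\leq0$ we have $16\pi^2\chi(M)\bar u\geq|\bar u|$. In both cases,
\[
I(u)\geq c\norm v^2_{H^2}-C\norm v_{H^2}+|\bar u|-C.
\]
So $I$ is coercive. It is strictly convex in non-constant directions by \eqref{P}, and in the constant direction because of the exponential terms. Hence it has exactly one critical point, which proves (iii). \qed

\end{document}
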